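\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\AH}{\textbf{(A${}_{H}$)}}
\newcommand{\APS}{\textbf{(A${}_{PS}$)}}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak error for the Euler scheme with non-smooth coefficients]{Weak Error for the Euler Scheme with Non-Smooth Coefficients: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the error bounds of Konakov and Menozzi for the Euler scheme of a uniformly elliptic diffusion with H\"older coefficients or a piecewise smooth drift. It uses It\^o's formula for an explicit Gaussian kernel and Gronwall's lemma. For $\gamma$-H\"older coefficients, it shows that the densities differ by $O(h^{\gamma/2}\ln(1/h))$ times a Gaussian density, uniformly in time.
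\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting.}
Fix $T>0$ and $x\in\R^d$. We are interested in the diffusion
\begin{equation}\label{SDE}
X_t=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T],
\end{equation}
driven by a $d$-dimensional Brownian motion $W$, with bounded coefficients and a uniformly elliptic matrix $a:=\sigma\sigma^*$. For an integer $N\ge1$, put $h:=T/N$, $t_i:=ih$ and $\phi(s):=h\lfloor s/h\rfloor$. The Euler scheme is
\begin{equation}\label{EUL}
X^h_t=x+\int_0^t b(\phi(s),X^h_{\phi(s)})\,ds+\int_0^t\sigma(\phi(s),X^h_{\phi(s)})\,dW_s .
\end{equation}
When started from $x$ at time $t_i$, the two processes are written $X^{t_i,x}$ and $X^{h,t_i,x}$. Their densities at time $t$ are written $p(t_i,t,x,\cdot)$ and $p^h(t_i,t,x,\cdot)$. We want to bound the weak error $\E[f(X^h_t)]-\E[f(X_t)]$ and its pointwise counterpart $p^h-p$.

For smooth coefficients both are of order $h$, see Talay and Tubaro \cite{TT}, Bally and Talay \cite{BT}, and Konakov and Mammen \cite{KMa}. For $\gamma$-H\"older coefficients, Mikulevi\v{c}ius and Platen \cite{MP} obtained the order $h^{\gamma/2}$ when $f\in C_b^{2+\gamma}$. Konakov and Menozzi \cite{KM} reached this order for the densities, up to a vanishing loss in the exponent, and also treated piecewise smooth drifts. They mollify the coefficients and combine the stability theorem of \cite{KKM} with the expansion of \cite{KMa}. This requires bounds on four derivatives of the mollified heat kernels, a comparison of discrete and continuous parametrix series, and an optimization of the auxiliary parameters.

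Two lines of later work are close to ours. Frikha \cite{Fr} compared the two parametrix series directly and obtained the order $h^{\gamma/2}$, with no loss, for scalar time-homogeneous (possibly skew) diffusions. Series are also compared in the recent paper \cite{YS} on McKean--Vlasov equations. For \emph{additive} noise, Bencheikh and Jourdain \cite{BJ} and Jourdain and Menozzi \cite{JM} avoid series altogether: they subtract the Duhamel formulas of $p$ and $p^h$ around the heat kernel and apply Gronwall's lemma. See \cite{FM,JM2} for further developments of that method, and \cite{Ho} for better rates when $\sigma$ is smooth and $b,f$ are H\"older continuous.

We carry the method of \cite{BJ,JM} over to a H\"older diffusion coefficient. The heat kernel is replaced by Levi's kernel $\tilde p$, the Gaussian density with covariance frozen at the terminal point \cite{Fd,MS}. As in the uniqueness proof of Bass and Perkins \cite{BP}, it is used once and not iterated. It\^o's formula gives
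\[
p^h-p=R+(p^h-p)\otimes H,
\]
where $\otimes$ is a time-space convolution and the kernel $H$ has an integrable singularity. By Gronwall's lemma, $p^h-p$ is then no larger than $R$, up to a constant. The main part of $R$ is
\[
\frac12\int_0^t\E\Big[\Tr\Big(\big(a(\phi(s),X^h_{\phi(s)})-a(s,X^h_s)\big)D_z^2\tilde p(s,t,X^h_s,y)\Big)\Big]ds .
\]
This term is absent for additive noise. The obvious bound on its integrand is $h^{\gamma/2}/(t-s)$, which is not integrable. However, one step of the scheme is exactly Gaussian, and this gives the second bound $(t-s)^{\gamma/2-1}$. The minimum of the two integrates to $O(h^{\gamma/2}\ln(1/h))$.

No mollification of the coefficients, no series and no derivative of $p$ or $p^h$ is needed. The existence of the densities and their Gaussian upper bounds (known for the scheme from \cite{LM}) come out of the same computation. Beyond It\^o calculus, we only quote the weak well-posedness of \eqref{SDE}. It holds as soon as $b$ is bounded and Borel and $a$ is bounded, continuous and uniformly elliptic \cite[Chapter 7]{SV}.

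\subsection{Assumptions and Main Results.}
The first two conditions are assumed throughout.
\begin{trivlist}
\item[\textbf{(A1)}] \textbf{(Boundedness).} The coefficients are Borel, with $|b|\le K_1$ and $|\sigma|\le K_2$.
\item[\textbf{(A2)}] \textbf{(Ellipticity).} For some $\Lambda\ge1$ and all $(t,x)$, the spectrum of $a(t,x)$ lies in $[\Lambda^{-1},\Lambda]$.
\end{trivlist}
We add one of the following two regularity conditions.
\begin{trivlist}
\item[\textbf{(H)}] \textbf{(H\"older coefficients).} There are $\gamma\in(0,1]$ and $\kappa<\infty$ such that, for all $s,t,x,y$,
\[
|b(s,x)-b(t,y)|+|\sigma(s,x)-\sigma(t,y)|\le\kappa\big(|t-s|^{\gamma/2}+|y-x|^\gamma\big).
\]
\item[\textbf{(PS)}] \textbf{(Piecewise smooth drift).} The function $\sigma$ is Lipschitz in $(t,x)$. The drift is $C^1$ with bounded derivatives on $[0,T]\times(\R^d\setminus\cI)$, where $\cI$ is a finite union of compact $C^1$ submanifolds of dimension at most $d-1$. In this case we set $\gamma:=1$.
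\end{trivlist}
The two resulting sets of assumptions are called \AH\ and \APS, and \textbf{(A)} stands for either of them. The first is that of \cite{KM}, and the second is weaker than its namesake there. In both cases,
\begin{equation}\label{aH}
|a(s,x)-a(t,y)|\le C\big(|t-s|^{\gamma/2}+|y-x|^\gamma\big).
\end{equation}

Constants $C\ge 1$ depend on $d$, $T$ and the data in \textbf{(A)}, and subscripts show any further dependence. Constants $c\in(0,1]$ depend only on $\Lambda$. From one line to the next, $C$ may increase and $c$ may decrease. We write $|f|_\infty$ for the supremum norm, $|f|_\beta$ for the $\beta$-H\"older seminorm, $\|f\|_\beta:=|f|_\infty+|f|_\beta$, and
\[
p_c(t,z):=\Big(\frac{c}{2\pi t}\Big)^{d/2}\exp\Big(-\frac{c|z|^2}{2t}\Big),\qquad \ell_h:=1+\ln(T/h).
\]
Densities are always taken in their continuous versions.

\begin{THM}[H\"older coefficients]\label{T1}
Assume \AH. For all $0\le t_i<t_j\le T$ and $x,y\in\R^d$,
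\begin{equation}\label{M1}
|(p-p^h)(t_i,t_j,x,y)|\le C\,\ell_h\,h^{\gamma/2}\,p_c(t_j-t_i,y-x).
\end{equation}
If $\beta\in(0,1]$ and $f$ is $\beta$-H\"older continuous, not necessarily bounded, then
\begin{equation}\label{M2}
\big|\E[f(X^{h,t_i,x}_{t_j})]-\E[f(X^{t_i,x}_{t_j})]\big|\le C_\beta\,|f|_\beta\,h^{\gamma/2}.
\end{equation}
If $A\subset\R^d$ is an open set whose boundary is a compact $C^1$ hypersurface, then
\begin{equation}\label{M3}
\big|\P[X^{h,t_i,x}_{t_j}\in A]-\P[X^{t_i,x}_{t_j}\in A]\big|\le C_A\,h^{\gamma/2}.
\end{equation}
\end{THM}

\begin{REM}[Comparison with Theorem 1 of \cite{KM}]\label{R1}
In place of $\ell_hh^{\gamma/2}$, that theorem has
\[
(t_j-t_i)^{-(1-\gamma)\gamma/2}\,h^{\gamma/2-C\psi(h)},\qquad \psi(h):=\frac{\ln\ln\ln(1/h)}{\ln\ln(1/h)},
\]
and it requires $t_j-t_i\ge h^{1/(2-\gamma)}$. Here $h$ is understood to be below $\exp(-e)$, so that $\psi(h)>0$. Since $\psi(h)\ln(1/h)/\ln\ln(1/h)\to\infty$ as $h\to0$, we have $\ell_h^4\le Ch^{-\psi(h)}$ on that range. Hence \eqref{M1} implies the density bound of \cite{KM}. The bound \eqref{M2} is the same as there. The counterpart of \eqref{M3} is stated for $d(x,\partial A)\ge(t_j-t_i)^{1/2}h^{\gamma/2}$, with an extra factor that is at least $1$ and blows up near $\partial A$. In both proofs the constant involves the geometry of $\partial A$. We do not recover Frikha's removal of the logarithm in the scalar homogeneous case.
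\end{REM}

\begin{THM}[Piecewise smooth drift]\label{T2}
Assume \APS. For all $0\le t_i<t_j\le T$ and $x,y\in\R^d$,
\begin{equation}\label{M4}
|(p-p^h)(t_i,t_j,x,y)|\le C\,\ell_h\,h^{1/2}\,p_c(t_j-t_i,y-x).
\end{equation}
If moreover $\sigma$ is constant and $y\notin\cI$, then
\begin{equation}\label{M5}
|(p-p^h)(t_i,t_j,x,y)|\le C\,\ell_h^4\,h\,\Big(1+\frac1{d(y,\cI)}\Big)p_c(t_j-t_i,y-x).
\end{equation}
\end{THM}

\begin{REM}[Comparison with Theorem 2 of \cite{KM}]
Up to factors $h^{-C\psi(h)}$, and for $t_j-t_i\ge h^{1/2}$, that theorem gives three rates. They are $h^{1/(2d)}$ in general, $h^{1/(d+1)}+h/d(y,\cI)$ for $y$ away from $\cI$, and $h^{1/d}+h/d(y,\cI)$ if in addition $\sigma$ is constant. By Remark \ref{R1}, the first two follow from \eqref{M4} and the third from \eqref{M5}. For additive noise, the bound \eqref{M4} is proved in \cite{JM} for any bounded drift, with a time-randomized scheme. Order one up to logarithms is obtained in \cite{BJ}, in total variation, for a class of discontinuous drifts.
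\end{REM}

Section \ref{S2} collects elementary facts on Gaussian kernels and the form of Gronwall's lemma that we use. The theorems are proved in Section \ref{S3}, where the proof of \eqref{M1} is complete at the end of Section \ref{S33}. Two computations, needed only for \eqref{M2}, \eqref{M3} and \eqref{M5}, are carried out in Section \ref{S4}.

\section{Gaussian Controls and Stability Results}\label{S2}

\subsection{The Frozen Kernel.}
We set $p_c(0,\cdot):=\delta_0$ and use the following facts without further mention:
\begin{gather*}
p_c(s,\cdot)*p_c(t,\cdot)=p_c(s+t,\cdot),\qquad (|z|/\sqrt t)^k\,p_c(t,z)\le C_k\,p_{c/2}(t,z)\quad(k\ge0),\\
p_c(t,z-\mu)\le C_K\,p_{c/2}(t,z)\quad(|\mu|\le K\sqrt t).
\end{gather*}
Let $G(\Sigma,\cdot)$ be the centered Gaussian density with covariance $\Sigma$, and $D^kG$ its spatial derivatives. Let $t\in(0,T]$, $|\mu|\le K_1t$, $0\le k\le3$, and let $\Sigma,\Sigma'$ have their spectra in $[t/\Lambda,\Lambda t]$. Then
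\begin{align}
|D^kG(\Sigma,z-\mu)|&\le C\,t^{-k/2}\,p_c(t,z),\label{G1}\\
|D^2G(\Sigma,z)-D^2G(\Sigma',z)|&\le C\,|\Sigma-\Sigma'|\,t^{-2}\,p_c(t,z).\label{G2}
\end{align}
Indeed, we may take $\mu=0$ by the third fact above, and $t=1$ by scaling. The admissible matrices then form a compact convex set. On this set, each derivative of $G$ in $(\Sigma,z)$ is $G$ times a polynomial in $z$ with bounded coefficients.

Let $L_s:=\langle b(s,z),\nabla_z\rangle+\frac12\Tr(a(s,z)D_z^2)$. For $0\le s<t\le T$, define
\[
\tilde p(s,t,z,y):=G\big((t-s)a(t,y),\,y-z\big).
\]
Since $\partial_s\tilde p=-\frac12\Tr(a(t,y)D^2_z\tilde p)$, the kernel $H:=(\partial_s+L_s)\tilde p$ equals
\begin{equation}\label{defH}
H(s,t,z,y)=\langle b(s,z),\nabla_z\tilde p(s,t,z,y)\rangle+\tfrac12\Tr\big((a(s,z)-a(t,y))D_z^2\tilde p(s,t,z,y)\big).
\end{equation}
By \eqref{aH} and \eqref{G1}, each of the two terms, and hence their sum, satisfies
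\begin{equation}\label{bH}
|H(s,t,z,y)|\le C\,(t-s)^{\gamma/2-1}\,p_c(t-s,y-z).
\end{equation}
For a function $g$ on $(0,T]\times\R^d$ we write $g\otimes H(t,y):=\int_0^t\!\int_{\R^d} g(s,z)H(s,t,z,y)\,dz\,ds$.

\subsection{Stability Results.}

\begin{LEM}[Gronwall]\label{LG}
\textup{(i)} Let $\nu,K>0$, $\alpha\ge0$ and $T'\le T$. Let $m:[0,T']\to\R_+$ be bounded and satisfy
\[
m(t)\le\alpha+K\int_0^t(t-s)^{\nu-1}\big(m(s)+m(\phi(s))\big)\,ds,\qquad t\in[0,T'],
\]
with an upper integral if $m$ is not measurable. Then $m\le C_{K,\nu}\,\alpha$.

\textup{(ii)} Let $c$ be such that \eqref{bH} holds. Suppose that $g=g_0+g\otimes H$, that $g(t,y)/p_c(t,y-x)$ is bounded, and that $|g_0(t,y)|\le\alpha\,p_c(t,y-x)$. Then $|g(t,y)|\le C\alpha\,p_c(t,y-x)$.
\end{LEM}

\begin{proof}
(i) Let $M:=\sup_t\exp(-\lambda t)m(t)$. Both $m(s)$ and $m(\phi(s))$ are at most $M\exp(\lambda s)$. Hence $M\le\alpha+2K\Gamma(\nu)\lambda^{-\nu}M$. Choosing $\lambda^\nu=4K\Gamma(\nu)$ gives $m\le2\alpha\exp(\lambda T)$.

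(ii) By \eqref{bH}, part (i) applies to $m(t):=\sup_y|g(t,y)|/p_c(t,y-x)$, with $m(0):=0$.
\end{proof}

\subsection{Gaussian Mass near a Submanifold.}
This paragraph serves only for \eqref{M3} and Theorem \ref{T2}. For $S\subset\R^d$ and $\epsilon>0$, put $\theta^S_\epsilon(z):=1\wedge(\epsilon/d(z,S)^2)$. Considering the cases $d(z,S)^2\le\epsilon$ and $d(z,S)^2>\epsilon$, we see that
\begin{equation}\label{ind}
\I_{d(z,S)\le|w-z|}\le\theta^S_\epsilon(z)\big(1+|w-z|^2/\epsilon\big).
\end{equation}

\begin{LEM}\label{LS}
Let $S$ be a finite union of compact $C^1$ submanifolds of dimension at most $d-1$. For all $v,\epsilon>0$ and $\mu\in\R^d$,
\[
\int p_c(v,z-\mu)\,\I_{d(z,S)\le\epsilon}\,dz\le \frac{C_S\,\epsilon}{\sqrt v},\qquad
\int p_c(v,z-\mu)\,\theta^S_\epsilon(z)\,dz\le C_S\sqrt{\frac\epsilon v}.
\]
\end{LEM}

\begin{proof}
By compactness, $S$ is covered by finitely many Lipschitz graphs $\{z_d=\varphi(z'),\ z'\in\R^{d-1}\}$, each in its own orthonormal coordinates. A point within distance $\epsilon$ of such a graph satisfies $|z_d-\varphi(z')|\le(1+|\varphi|_1)\epsilon$. Integrating first in $z_d$ gives the first bound. The second follows from it, because $\theta^S_\epsilon(z)=\int_0^1\I_{d(z,S)\le\sqrt{\epsilon/\lambda}}\,d\lambda$.
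\end{proof}

\section{Error Analysis and Proof of the Main Results}\label{S3}

A translation in time preserves the assumptions, so we take $t_i=0$. We fix $x$ and write $p(t,y)$ and $p^h(t,y)$ for the densities. The final time $t\in(0,T]$ need not be on the grid. For $0<s<t$ we always denote
\[
r:=\phi(s),\qquad \delta:=s-r\in[0,h),\qquad \tau:=t-s .
\]

\subsection{The Local Error.}
For a function $\varphi$ with bounded first and second derivatives, set
\[
\cE_s(\varphi):=\E\Big[\big\langle b(r,X^h_r)-b(s,X^h_s),\nabla\varphi(X^h_s)\big\rangle+\tfrac12\Tr\big((a(r,X^h_r)-a(s,X^h_s))D^2\varphi(X^h_s)\big)\Big].
\]
This is the extra term that appears when It\^o's formula is applied to $X^h$ instead of $X$. Define
\[
\Delta(s,t,y):=\cE_s\big(\tilde p(s,t,\cdot,y)\big).
\]
To measure the oscillation of the drift over one step, put $\omega:=h^{\gamma/2}$ under \AH, and $\omega:=h^{1/2}+\theta^{\cI}_h$ under \APS. In both cases $\omega\le C$ and
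\begin{equation}\label{osc}
|b(r,z)-b(s',w)|\le C\,\omega(z)\big(1+|w-z|^2/h\big),\qquad s'\in[r,s].
\end{equation}
This is clear under \AH. Under \APS, use the mean value theorem if $|w-z|<d(z,\cI)$, and \textbf{(A1)} with \eqref{ind} otherwise. The next estimate is the key step.

\begin{PROP}[Control of the local error]\label{P1}
Under \textbf{\textup{(A)}}, for all $0<s<t\le T$ and $y\in\R^d$,
\begin{equation}\label{key}
|\Delta(s,t,y)|\le C\,\E\Big[\Big(\frac{(h\wedge\tau)^{\gamma/2}}{\tau}+\frac{\omega(X^h_r)}{\sqrt\tau}\Big)\,p_c(t-r,y-X^h_r)\Big].
\end{equation}
In particular, $|\Delta(s,t,y)|\le C\tau^{\gamma/2-1}\,\E[p_c(t-r,y-X^h_r)]$.
\end{PROP}

\begin{proof}
If $\delta=0$ then $\Delta=0$. Otherwise, given $X^h_r=z$, the variable $X^h_s$ has the density
\begin{equation}\label{defq}
q(z,w):=G\big(\delta a(r,z),\,w-z-\delta b(r,z)\big)\le C\,p_c(\delta,w-z).
\end{equation}
By \eqref{osc} and \eqref{G1}, the conditional expectation of the drift term is bounded by
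\[
C\,\omega(z)\,\tau^{-1/2}\int p_c(\delta,w-z)\,p_c(\tau,y-w)\,dw=C\,\omega(z)\,\tau^{-1/2}\,p_c(t-r,y-z).
\]
It remains to bound
\[
Q:=\int q(z,w)\,\Tr\big((a(r,z)-a(s,w))D^2_w\tilde p(s,t,w,y)\big)\,dw .
\]

\emph{First bound.} By \eqref{aH}, $|a(r,z)-a(s,w)|\,q(z,w)\le Ch^{\gamma/2}p_c(\delta,w-z)$. The same convolution then gives $|Q|\le Ch^{\gamma/2}\tau^{-1}p_c(t-r,y-z)$.

\emph{Second bound.} Write
\[
a(r,z)-a(s,w)=[a(t,y)-a(s,w)]+[a(r,z)-a(t,y)].
\]
As in \eqref{bH}, the first bracket times $D^2_w\tilde p$ is bounded by $C\tau^{\gamma/2-1}p_c(\tau,y-w)$. It therefore contributes at most $C\tau^{\gamma/2-1}p_c(t-r,y-z)$ to $|Q|$. The second bracket does not depend on $w$, and the remaining integral is a convolution of two Gaussian kernels:
\[
\int q(z,w)\,D^2_w\tilde p(s,t,w,y)\,dw=D^2G\big(\delta a(r,z)+\tau a(t,y),\,y-z-\delta b(r,z)\big).
\]
Since $\delta+\tau=t-r$, \eqref{aH} and \eqref{G1} bound the contribution of this bracket by
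\[
C\,\frac{(t-r)^{\gamma/2}+|y-z|^\gamma}{t-r}\,p_c(t-r,y-z)\le C\,(t-r)^{\gamma/2-1}p_{c/2}(t-r,y-z).
\]
As $t-r\ge\tau$, we get $|Q|\le C\tau^{\gamma/2-1}p_c(t-r,y-z)$.

Taking the smaller of the two bounds proves \eqref{key}.
\end{proof}

\subsection{Duhamel Representation of the Densities.}
For a bounded Borel function $f$ and $s<t$, let
\[
U_{s,t}f(z):=\int\tilde p(s,t,z,y)f(y)\,dy,\qquad H_{s,t}f(z):=\int H(s,t,z,y)f(y)\,dy .
\]

\begin{PROP}[Equation for the error]\label{P2}
Under \textbf{\textup{(A)}}, for $t\in(0,T]$, the variables $X_t$ and $X^h_t$ have continuous densities, and
\begin{equation}\label{aron}
p(t,y)+p^h(t,y)\le C\,p_c(t,y-x).
\end{equation}
The error $e:=p^h-p$ satisfies
\begin{equation}\label{erreq}
e=R+e\otimes H,\qquad\text{where}\quad R(t,y):=\int_0^t\Delta(s,t,y)\,ds .
\end{equation}
\end{PROP}

\begin{proof}
Let $f$ be bounded and continuous, and let $t'<t$. By \eqref{G1}, the function $(s,z)\mapsto U_{s,t}f(z)$ is bounded on $[0,t)\times\R^d$, and it is $C^{1,2}$ with bounded derivatives on $[0,t']\times\R^d$. It\^o's formula gives
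\[
\E[U_{t',t}f(X^h_{t'})]=U_{0,t}f(x)+\int_0^{t'}\Big(\E[H_{s,t}f(X^h_s)]+\cE_s(U_{s,t}f)\Big)ds,
\]
and $\cE_s(U_{s,t}f)=\int\Delta(s,t,y)f(y)\,dy$ by Fubini's theorem. Let $t'\uparrow t$. Since
\[
U_{s,t}f(z)=\int G\big(a(t,z+\sqrt\tau\xi),\xi\big)f(z+\sqrt\tau\xi)\,d\xi,
\]
the left side tends to $\E[f(X^h_t)]$ by dominated convergence. By \eqref{bH} and Proposition \ref{P1}, the integral on the right converges absolutely in $(s,y)$ up to $s=t$. Thus $X^h_t$ has the density
\begin{equation}\label{duh}
p^h(t,y)=\tilde p(0,t,x,y)+\int_0^t\Big(\E[H(s,t,X^h_s,y)]+\Delta(s,t,y)\Big)ds .
\end{equation}

Now fix $c$ for which \eqref{G1}, \eqref{bH} and \eqref{key} hold, and write $P_tf:=p_c(t,\cdot)*f$. Given $T'\in(0,T]$ and a bounded Borel $f\ge0$, the function $m(t):=\E[P_{T'-t}f(X^h_t)]$ is bounded on $[0,T']$. Integrating \eqref{duh} against $P_{T'-t}f$ yields
\[
m(t)\le C\,P_{T'}f(x)+C\int_0^t(t-s)^{\gamma/2-1}\big(m(s)+m(\phi(s))\big)ds .
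\]
By Lemma \ref{LG}(i), $\E[f(X^h_{T'})]=m(T')\le CP_{T'}f(x)$. This is the Gaussian bound for $p^h$, almost everywhere.

It follows that the integrand in \eqref{duh}, which is continuous in $y$, is bounded by $C\tau^{\gamma/2-1}p_c(t,y-x)$ for every $y$. So \eqref{duh} defines a continuous function of $y$, and the Gaussian bound holds everywhere. The same argument applies to $X$, with $\Delta=0$. Subtracting the two versions of \eqref{duh} gives \eqref{erreq}.
\end{proof}

\subsection{Control of the Densities under \AH: Proof of \eqref{M1}.}\label{S33}
We have
\begin{equation}\label{logint}
\int_0^T\frac{(h\wedge v)^{\gamma/2}}{v}\,dv=h^{\gamma/2}\Big(\frac2\gamma+\ln\frac Th\Big)\le C\,\ell_h\,h^{\gamma/2}.
\end{equation}
Therefore \eqref{key} and \eqref{aron} give
\[
|R(t,y)|\le C\,p_c(t,y-x)\int_0^t\Big(\frac{(h\wedge\tau)^{\gamma/2}}\tau+\frac{h^{\gamma/2}}{\sqrt\tau}\Big)ds\le C\,\ell_h\,h^{\gamma/2}\,p_c(t,y-x).
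\]
Lemma \ref{LG}(ii), applied to \eqref{erreq}, gives the same bound for $e$. \qed

\subsection{The Weak Error for Test Functions under \AH.}
The logarithm above comes from the factor $1/\tau$ in $D_z^2\tilde p$. This factor improves after integration against a function $f$ whose mean oscillation
\[
O_\tau f(z):=\int p_c(\tau,y-z)\,|f(y)-f(z)|\,dy
\]
is small. The following bounds on the explicit kernels $H$ and $\tilde p$ are checked in Section \ref{S41}.

\begin{PROP}[Controls for the integrated kernels]\label{P3}
Under \AH, for $f$ bounded and Borel and $\eta\in(0,\gamma)$,
\begin{align}
\|H_{s,t}f\|_\eta&\le C\,|f|_\infty\,\tau^{(\gamma-\eta)/2-1},\label{Hf}\\
|\nabla U_{s,t}f|+|D^2U_{s,t}f|&\le C\,|f|_\infty\,\tau^{\gamma/2-1}+C\,\tau^{-1}O_\tau f.\label{Uf}
\end{align}
\end{PROP}

Put $e_t(f):=\E[f(X^h_t)]-\E[f(X_t)]$ and $m_\eta(t):=\sup\{|e_t(f)|:\|f\|_\eta\le1\}\le2$. Integrating \eqref{erreq} against a bounded Borel $f$ gives
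\[
e_t(f)=\int_0^t\big(e_s(H_{s,t}f)+\cE_s(U_{s,t}f)\big)\,ds .
\]
Since $\E|X^h_s-X^h_r|^2\le Ch$, the increments of $a$ and $b$ in $\cE_s$ have $L^2(\P)$ norm at most $Ch^{\gamma/2}$. Proposition \ref{P3} and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{master}
|e_t(f)|\le C|f|_\infty\Big(h^{\gamma/2}+\int_0^t\tau^{\frac{\gamma-\eta}2-1}m_\eta(s)\,ds\Big)+Ch^{\gamma/2}\int_0^t\E\big[(O_\tau f(X^h_s))^2\big]^{1/2}\frac{ds}\tau .
\end{equation}
If $\|f\|_\eta\le1$, then $O_\tau f\le C\tau^{\eta/2}$ and the last integral is at most $C_\eta$. Taking the supremum over such $f$ and applying Lemma \ref{LG}(i), we obtain
\begin{equation}\label{meta}
m_\eta(t)\le C_\eta\,h^{\gamma/2},\qquad t\in[0,T],\quad \eta\in(0,\gamma).
\end{equation}

\subsubsection{Proof of \eqref{M2}.}
Only the growth of $f$ remains to be handled. Let $\eta:=(\beta\wedge\gamma)/2$ and $f_1:=p_1(1,\cdot)*f$. Then $\|f-f_1\|_\eta\le C|f|_\beta$. The derivatives of $f_1$ of orders $1$, $2$ and $3$ are bounded by $C|f|_\beta$, because those of $p_1(1,\cdot)$ have zero integral. Hence $\|L_sf_1\|_\eta\le C|f|_\beta$ and $|\cE_s(f_1)|\le C|f|_\beta h^{\gamma/2}$. By It\^o's formula,
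\[
e_t(f)=e_t(f-f_1)+\int_0^t\big(e_s(L_sf_1)+\cE_s(f_1)\big)\,ds,
\]
and \eqref{meta} gives \eqref{M2}. \qed

\subsubsection{Proof of \eqref{M3}.}
Let $f=\I_A$. If $f(y)\ne f(z)$, the segment $[z,y]$ meets $\partial A$. By \eqref{ind}, it follows that $O_\tau f\le C\theta_\tau^{\partial A}$. Since $\theta_\tau^{\partial A}\le1$, \eqref{aron} and Lemma \ref{LS} give $\E[(O_\tau f(X^h_s))^2]\le C_A\sqrt{\tau/s}$. The last integral in \eqref{master} is thus at most
\[
C_A\int_0^t(t-s)^{-3/4}s^{-1/4}\,ds=C_A\,\pi\sqrt2 .
\]
We conclude by \eqref{master} and \eqref{meta} with $\eta=\gamma/2$. This completes the proof of Theorem \ref{T1}. \qed

\subsection{Control of the Densities under \APS.}
Here $\gamma=1$, and only the drift term of \eqref{key} needs a new estimate. Set
\[
J(s,t,y):=\int p_c(r,z-x)\,\omega(z)\,p_c(t-r,y-z)\,dz,\qquad \rho:=s\wedge\tau,\qquad \chi:=1\wedge\sqrt{h/\rho}.
\]
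The bounds on $J$ below hold whatever the value of $c$ in its definition. By \eqref{logint},
\begin{equation}\label{chi}
\int_0^t\frac{\chi}{\sqrt\tau}\,ds\le\int_0^t\frac{\chi}{\sqrt\rho}\,ds=2\int_0^{t/2}\frac{\sqrt{h\wedge v}}{v}\,dv\le C\,\ell_h\sqrt h .
\end{equation}
We shall also use the Brownian bridge identity: for $0<u<t$,
\begin{equation}\label{bridge}
p_c(u,z-x)\,p_c(t-u,y-z)=p_c(t,y-x)\,p_c\big(v_u,\,z-x-\tfrac ut(y-x)\big),\qquad v_u:=\frac{u(t-u)}t .
\end{equation}
Note that $v_s\ge\rho/2$. If $s\ge h$, then $r\ge s/2$ and $v_r\ge\rho/4$.

\subsubsection{Proof of \eqref{M4}.}
We have $J(s,t,y)\le C\chi\,p_c(t,y-x)$. For $\rho\le h$ this holds because $\omega\le C$. For $\rho>h$ it follows from \eqref{bridge} with $u=r$ and Lemma \ref{LS}. Hence, by \eqref{key}, \eqref{aron}, \eqref{logint} and \eqref{chi},
\begin{equation}\label{Rhalf}
|R(t,y)|\le C\,p_c(t,y-x)\int_0^t\Big(\frac{\sqrt{h\wedge\tau}}{\tau}+\frac\chi{\sqrt\tau}\Big)ds\le C\,\ell_h\sqrt h\;p_c(t,y-x).
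\end{equation}
Lemma \ref{LG}(ii) gives \eqref{M4}. \qed

\subsubsection{Proof of \eqref{M5}.}
When $\sigma$ is constant, only the drift term is left in $\Delta$. The antisymmetry of $b(r,z)-b(r,w)$ in $(z,w)$ then gains a factor $\ell_h\chi$, as we show in Section \ref{S42}.

\begin{PROP}[Local error for a constant diffusion coefficient]\label{P4}
Under \APS, if $\sigma$ is constant, then $|\Delta(s,t,y)|\le C\,\ell_h\,\chi\,\tau^{-1/2}J(s,t,y)$.
\end{PROP}

We combine this with a second bound on $J$: for $y\notin\cI$,
\begin{equation}\label{J2}
J(s,t,y)\le C\sqrt{\frac{ht}s}\,\Big(1+\frac1{d(y,\cI)}\Big)p_c(t,y-x).
\end{equation}
To see it, note that $\theta^\cI_h(z)\,d(z,\cI)\le\sqrt h$, so the triangle inequality gives
\[
\omega(z)\le\sqrt h+\frac{\sqrt h+\theta^\cI_h(z)\,|y-z|}{d(y,\cI)}.
\]
In the integral defining $J$, the factor $|y-z|$ may be replaced by $C\sqrt{t-r}$ after lowering $c$. If $s<h$, then $\theta^\cI_h\sqrt{t-r}\le\sqrt{ht/s}$. If $s\ge h$, we use \eqref{bridge}, Lemma \ref{LS} and $\sqrt{t-r}\,\sqrt{h/v_r}=\sqrt{ht/r}\le\sqrt{2ht/s}$. This proves \eqref{J2}.

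Since $t/(s\tau)\le2/\rho$, Proposition \ref{P4}, \eqref{J2} and \eqref{chi} give $|R(t,y)|\le C\ell_h^2h\,(1+1/d(y,\cI))\,p_c(t,y-x)$. Together with \eqref{Rhalf}, this shows that for all $y$,
\begin{equation}\label{Rone}
|R(t,y)|\le C\,\ell_h^2\,h\,\varpi(y)\,p_c(t,y-x),\qquad \varpi(y):=1+\frac1{\sqrt h\vee d(y,\cI)} .
\end{equation}
One convolution with $H$ removes the weight $\varpi$. Indeed, $\varpi\le C/\sqrt h$ and
\[
\varpi(z)\le1+T^{-1/2}+\int_{T^{-1/2}}^{h^{-1/2}}\I_{d(z,\cI)\le1/\lambda}\,d\lambda .
\]
By Lemma \ref{LS}, for every $\mu\in\R^d$,
\[
\int p_c(v_s,z-\mu)\,\varpi(z)\,dz\le C\Big(\frac1{\sqrt h}\wedge\frac{\ell_h}{\sqrt\rho}\Big)\le \frac{C\,\ell_h\,\chi}{\sqrt h}.
\]
Hence \eqref{bH}, \eqref{Rone}, \eqref{bridge} with $u=s$, and \eqref{chi} give $|R\otimes H(t,y)|\le C\ell_h^4h\,p_c(t,y-x)$. Finally, \eqref{erreq} can be written
\[
e-R=R\otimes H+(e-R)\otimes H .
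\]
By Lemma \ref{LG}(ii), $|(e-R)(t,y)|\le C\ell_h^4h\,p_c(t,y-x)$. Adding \eqref{Rone} gives \eqref{M5} and completes the proof of Theorem \ref{T2}. \qed

\section{Proof of the Auxiliary Estimates of Section \ref{S3}}\label{S4}

\subsection{Proof of Proposition \ref{P3}.}\label{S41}
We may assume $|f|_\infty\le1$. By \eqref{bH}, $|H_{s,t}f|\le C\tau^{\gamma/2-1}$. To obtain \eqref{Hf}, it is therefore enough to prove
\begin{equation}\label{incr}
|H_{s,t}f(z)-H_{s,t}f(z')|\le C\,\tau^{\gamma/2-1}\big(|z-z'|/\sqrt\tau\big)^\eta\qquad\text{for }|z-z'|\le\sqrt\tau .
\end{equation}
By \eqref{defH}, $H_{s,t}f(z)=F(z,z)$, where
\[
F(\xi,z):=\int\Big(\langle b(s,\xi),\nabla_z\tilde p(s,t,z,y)\rangle+\tfrac12\Tr\big((a(s,\xi)-a(t,y))D^2_z\tilde p(s,t,z,y)\big)\Big)f(y)\,dy .
\]
From \textbf{(H)} and \eqref{G1} we get $|F(z,z)-F(z',z)|\le C\tau^{-1}|z-z'|^\gamma$. If $|\xi-z|\le\sqrt\tau$, then $|a(s,\xi)-a(t,y)|\le C(\tau^{\gamma/2}+|y-z|^\gamma)$, so \eqref{G1} gives $|\nabla_zF(\xi,z)|\le C\tau^{(\gamma-3)/2}$. Hence $|F(z',z)-F(z',z')|\le C\tau^{(\gamma-3)/2}|z-z'|$. Since $\eta<\gamma\le1$, these two increments add up to \eqref{incr}.

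For \eqref{Uf}, first note that $|\nabla U_{s,t}f|\le C\tau^{-1/2}\le C\tau^{\gamma/2-1}$. For the second derivatives we use the classical cancellation $\int D^2G(\tau a(t,z),y-z)\,dy=0$, as in \cite{Fd,KM}:
\begin{align*}
D^2U_{s,t}f(z)={}&\int D^2G(\tau a(t,y),y-z)\,\big(f(y)-f(z)\big)\,dy\\
&+f(z)\int\big(D^2G(\tau a(t,y),y-z)-D^2G(\tau a(t,z),y-z)\big)\,dy .
\end{align*}
The first term is bounded by $C\tau^{-1}O_\tau f(z)$, by \eqref{G1}. The second is bounded by $C\tau^{\gamma/2-1}$, by \eqref{G2} and \eqref{aH}. \qed

\subsection{Proof of Proposition \ref{P4}.}\label{S42}
If $\rho\le h$, then $\chi=1$ and the claim follows from \eqref{aron} and the bound on the drift term in the proof of Proposition \ref{P1}. We may thus assume $\rho>h$ and $\delta>0$. Then $\delta<h\le r\wedge\tau$ and $r\ge\rho/2$. With $q$ as in \eqref{defq} and $\Psi(w):=\nabla_w\tilde p(s,t,w,y)$, we have
\[
\Delta(s,t,y)=\iint\big\langle b(r,z)-b(s,w),\Phi(z,w)\big\rangle\,dz\,dw,\qquad \Phi(z,w):=p^h(r,z)\,q(z,w)\,\Psi(w).
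\]
Outside the null set $\cI$, $|b(s,w)-b(r,w)|\le Ch\le C\chi\,\omega(z)$. Replacing $b(s,w)$ by $b(r,w)$ thus costs at most $C\chi\tau^{-1/2}J(s,t,y)$. Exchanging $z$ and $w$ shows that the resulting integral equals
\begin{equation}\label{sym}
\frac12\iint\big\langle b(r,z)-b(r,w),\,\Phi(z,w)-\Phi(w,z)\big\rangle\,dz\,dw .
\end{equation}

We estimate the effect of the exchange on each of the three factors of $\Phi$. Put $B:=1+|z-w|/\sqrt h$. For $k\in\{0,1\}$ and $v\in(0,T]$,
\begin{equation}\label{Gdiff}
|D^kG(va,z)-D^kG(va,w)|\le C\,B\,v^{-k/2}\big(1\wedge\sqrt{h/v}\big)\big(p_c(v,z)+p_c(v,w)\big).
\end{equation}
This follows from \eqref{G1}, using the mean value theorem when $|z-w|\le\sqrt v$, because $1\wedge(|z-w|/\sqrt v)\le B\,(1\wedge\sqrt{h/v})$. As $a$ is constant, \eqref{duh} reads
\[
p^h(r,z)=G(ra,z-x)-\int_0^r\E\big\langle b(\phi(u),X^h_{\phi(u)}),\,\nabla G((r-u)a,z-X^h_u)\big\rangle\,du .
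\]
Applying \eqref{Gdiff} to each term, and then \eqref{aron} and \eqref{logint}, we find
\[
|p^h(r,z)-p^h(r,w)|\le C\,B\,\big(\sqrt{h/r}+\ell_h\sqrt h\big)\big(p_c(r,z-x)+p_c(r,w-x)\big).
\]
Again by \eqref{Gdiff},
\[
|\Psi(w)-\Psi(z)|\le C\,B\,\tau^{-1/2}\sqrt{h/\tau}\,\big(p_c(\tau,y-z)+p_c(\tau,y-w)\big).
\]
Finally, $q(w,z)=G(\delta a,\,w-z+\delta b(r,w))$ because $G$ is even. The mean value theorem and \eqref{G1} give
\[
|q(z,w)-q(w,z)|\le C\sqrt h\;p_c(\delta,w-z).
\]

Each of $\sqrt{h/r}$, $\sqrt{h/\tau}$ and $\sqrt h$ is at most $C\chi$, and $B$ is absorbed by $p_c(\delta,w-z)$. Changing one factor at a time, we obtain
\[
|\Phi(z,w)-\Phi(w,z)|\le \frac{C\,\ell_h\,\chi}{\sqrt\tau}\sum_{\xi,\xi'\in\{z,w\}}p_c(r,\xi-x)\,p_c(\delta,w-z)\,p_c(\tau,y-\xi').
\]
Since $\delta\le r\wedge\tau$, for all $\xi,\xi'\in\{z,w\}$ we have
\[
\frac{|z-x|^2}r+\frac{|w-z|^2}\delta+\frac{|y-w|^2}\tau\le5\Big(\frac{|\xi-x|^2}r+\frac{|w-z|^2}\delta+\frac{|y-\xi'|^2}\tau\Big).
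\]
After dividing $c$ by $5$, we may therefore keep only the term $(\xi,\xi')=(z,w)$ in the sum. We insert this bound in \eqref{sym}, apply \eqref{osc} with $s'=r$, and integrate in $w$. The result is at most $C\ell_h\chi\tau^{-1/2}J(s,t,y)$. \qed

\end{document}
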